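\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}

\title{Polynomial Embeddings and Completions of Mutually Orthogonal Partial Latin Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Orthogonal latin squares, embeddings, transversal designs, improper trades, nets}

\begin{document}

\begin{abstract}
Any $r$ mutually orthogonal partial latin squares of order $n$ can be embedded in $r$ mutually orthogonal latin squares of some finite order. We show that this order can be bounded by a single polynomial in $r$ and $n$: for an absolute constant $C$, every order at least $(r+2)^Cn$ works.

This follows from a completion theorem. A nonempty system of $r$ mutually orthogonal partial latin squares of order $n$, filled on a common set of cells, is completable whenever each row, column and symbol is used at most $(r+2)^{-C}n$ times. The earlier completion theorem of Barber, K\"uhn, Lo, Osthus and Taylor treats $r$ as fixed and $n$ as sufficiently large; here $r$ may be a power of $n$. As an application, every finite partial plane embeds in a net of polynomial order.
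\end{abstract}

\maketitle

\section{Introduction/History}

Two partial latin squares of the same order are \textbf{orthogonal} if no ordered pair of symbols appears twice when they are superimposed. In 1960, Evans \cite{Evans} proved that a partial latin square of order $n$ embeds in a latin square of every order at least $2n$, and he raised the corresponding question for orthogonal squares. The main answers so far are these.
\begin{itemize}
\item Any finite collection of mutually orthogonal partial latin squares has some finite embedding (Lindner \cite{Lindner}).
\item An orthogonal pair of order $n$ has an embedding of order at most $16n^4$ (Donovan and Yaz{\i}c{\i} \cite{DY}).
\item A single partial square, or an orthogonal pair, has a polynomial embedding with further orthogonal mates, whose entries are not prescribed (Donovan, Grannell and Yaz{\i}c{\i} \cite{DGY}).
\item A \emph{fixed} number of mutually orthogonal partial squares has an embedding of linear order, by Theorem \ref{old} below.
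\end{itemize}

None of these gives a polynomial bound when the number of prescribed squares grows with $n$. To our knowledge, the following has remained open.

\begin{prob}\label{prob}
Can any $r$ mutually orthogonal partial latin squares of order $n$ be embedded in $r$ mutually orthogonal latin squares whose order is polynomial in $r$ and $n$?
\end{prob}

Embedding is a special case of completing a sparse system. Call a system of mutually orthogonal partial latin squares of order $n$ \textbf{$\epsilon$-dense} if the squares have the same filled cells, each row and column has at most $\epsilon n$ filled cells, and each square uses each symbol at most $\epsilon n$ times.

For a single square and a small absolute $\epsilon$, completions were found by Chetwynd and H\"aggkvist \cite{CH} for large even $n$, and by Gustavsson \cite{Gus} and Bartlett \cite{Bartlett} for all $n$. For several squares, Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT} obtained the following, using a fractional result of Montgomery \cite{Mont}.

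\begin{thm}\label{old}
There is a constant $c_0>0$ such that, for each $r$ and all $n\ge n_0(r)$, every $c_0r^{-3}$-dense system of $r$ mutually orthogonal partial latin squares of order $n$ is completable.
\end{thm}

Neither their proof nor Keevash's general theory \cite{Keevash} supplies a polynomial bound on $n_0(r)$. We prove the following, where $k=r+2$ and $C$ is an absolute constant.
\begin{itemize}
\item Every nonempty $k^{-C}$-dense system is completable, with no assumption on its order.
\item Problem \ref{prob} has a positive answer, and every order $N\ge k^Cn$ can be used.
\item For $n\ge k^C$, there are $r$ mutually orthogonal incomplete latin squares of order $n$ with any prescribed disjoint holes of orders at most $k^{-C}n$. For one hole and fixed $r$, compare Dukes and van Bommel \cite{DvB}.
\item Every finite partial plane embeds in a net of polynomial order. Moorhouse and Williford \cite{MW} embedded partial planes in finite translation nets. Conant, Freitag, Mubayi and Terry \cite{CFMT} recently embedded them in projective planes of doubly exponential order. Our nets need not be translation nets or planes.
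\end{itemize}
Some power of $k$ is unavoidable, since a common proper subsquare of order $h$ forces $n\ge(k-1)h$. Our exponent is large, however, and for fixed $r$ and very large $n$, Theorem \ref{old} allows a higher density.

It is easiest to work with graphs.

\begin{defn}
Let $\K$ be the complete $k$-partite graph with parts $X_1,\ldots,X_k$ of size $n$. A \textbf{block} is a clique with one vertex in each part. A partition of the edges of $\K$ into blocks is a \textbf{transversal design} $TD(k,n)$. A subgraph is \textbf{balanced} if each vertex has equally many neighbors in each of the other parts.
\end{defn}

A filled cell gives a block, consisting of its row, its column and its $r$ symbols. In this way, $r$ mutually orthogonal latin squares are the same thing as a $TD(k,n)$. We identify graphs with their indicator vectors on the edges of $\K$, so that they can be added and subtracted. A \textbf{sum of blocks} always has nonnegative integer coefficients. If a simple graph is a sum of blocks, then those blocks are automatically edge-disjoint.

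\begin{defn}
A \textbf{switch} is a vector $xy+x'y'-xy'-x'y$, where $x\ne x'$ lie in one part and $y\ne y'$ lie in another. An \textbf{improper trade} replaces a set of blocks by another set whose sum differs from the first by a switch.
\end{defn}

Improper latin squares are due to Jacobson and Matthews \cite{JM}. Bartlett \cite{Bartlett} chained improper trades into proper ones inside a square with many subsquares, while steering away from overloaded rows, columns and symbols. We use versions of both devices. Absorbing a sparse graph into an algebraic template is an idea of Keevash \cite{Keevash}, and our way of moving a cycle into general position resembles the transformers of Barber, K\"uhn, Lo and Osthus \cite{BKLO}.

The difficulty is to keep everything polynomial in $k$. In a linear transversal design over $\F_q$, the smallest linear subdesign containing $k$ typical vertices has order $q^{k-2}$, so inserting a whole block by refilling such a subdesign is too expensive. The four vertices of a switch, on the other hand, lie in a subdesign of order $q^2$. We will show that this is already enough room for an improper trade.

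The proof has four steps.
\begin{enumerate}
\item We build a template of order $n$, and an improper trade of order $q^2<4k^2$.
\item We prove a lemma that finds room for many modifications at once.
\item We discard the template blocks that conflict with the prescribed ones, and arrange for the uncovered edges to avoid certain exceptional vertices.
\item We express the uncovered edges in terms of blocks and switches, and realize each switch by its own improper trade.
\end{enumerate}

\section{The Proof}

Chowla, Erd\H{o}s and Straus \cite{CES} proved that there are at least $\frac13m^{1/91}$ mutually orthogonal latin squares of every sufficiently large order $m$. Hence there is an absolute integer $c\ge5$ such that a $TD(k,m)$ exists for all $k\ge3$ and $m\ge k^c$. This is the only result on designs that we assume.

Fix $k\ge3$ and a prime $q$ with $k<q<2k$. Put
\[
M=qk^c,\qquad A=M^4,\qquad \epsilon=A^{-60},
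\]
and suppose that $n\ge\epsilon^{-2}$. Note that $A\ge 2k^2M^2$ and $A\ge6q^8$. Let $t$ be the largest power of $q$ with $t\le n/k^c$, and write $n=mt+u$ with $0\le u<t$. Then
\[
k^c\le m<m+1\le M,\qquad n<Mt.
\]

Let $V$ be an $\F_q$-vector space of size $t$. A \textbf{tile} is an element $\beta=(a,b)$ of $V^2$. Write $\beta[\lambda]=a+\lambda b$ for $\lambda\in\F_q$, and $\beta[\infty]=b$. The \textbf{line} $(\lambda,a)$, of \textbf{slope} $\lambda$, is the set of tiles with $\beta[\lambda]=a$. Lines of different slopes share exactly one tile. We regard $1,\ldots,k$ as distinct nonzero elements of $\F_q$.

Fix $S\subset V$ of size $u$, and assign a line to every vertex of $\K$ as follows.
\begin{itemize}
\item For each $a\in V$, give $m$ vertices of $X_i$ the line $(i,a)$. Such a vertex $x$ is \textbf{ordinary}, and we write $\bar x=a$.
\item For each $\sigma\in S$, give one vertex of $X_i$ the line $(\infty,\sigma)$. These vertices are \textbf{extra}.
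\end{itemize}
An edge with at least one ordinary end lies \textbf{over} the tile where the lines of its ends meet, and that tile lies \textbf{under} the edge. Let $G_\beta$ be the graph of edges over $\beta$, and let $G_\infty$ be the graph of edges between extra vertices. These graphs partition $\K$. A block of $G_\beta$ with only ordinary vertices is a \textbf{plain} block over $\beta$.

Our first lemma is Wilson's construction \cite{Wilson}, in the form that we need.

\begin{lem}\label{template}
Each $G_\beta$ has a decomposition into blocks. This decomposition can be chosen to contain any one given plain block over $\beta$.
\end{lem}
\begin{proof}
If $\beta[\infty]\notin S$, then $G_\beta$ is complete $k$-partite with parts of size $m$, and we relabel a $TD(k,m)$.

Otherwise, $G_\beta$ is complete $k$-partite with parts of size $m+1$, minus one block of extra vertices. A block in a $TD(k,m+1)$ meets only $km<(m+1)^2-1$ others, so the design has two disjoint blocks. Relabel these as the block of extra vertices and the given plain block, and delete the first.
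\end{proof}

Fix a decomposition of each $G_\beta$. If $u\ge k^c$, fix one of $G_\infty$ as well. We call all of these blocks \textbf{template blocks}. A template block outside $G_\infty$ has at most one extra vertex.

Next comes the improper trade. It realizes a switch inside a design of order $q^2$ without using the two blocks through the positive edges of the switch. This last feature is what will let neighboring trades share an edge.

\begin{lem}\label{trade}
Let $\mathcal H$ be a $TD(k,q^2)$ with disjoint blocks $B$ and $B'$. Let $x,y$ be two vertices of $B$, and let $x',y'$ be the vertices of $B'$ in the same respective parts. Then
\[
xy+x'y'-xy'-x'y+\sum_{E\in\mathcal H\setminus\{B,B'\}}E
\]
is a sum of blocks.
\end{lem}
\begin{proof}
Let $\K'$ be the complete $k$-partite graph underlying $\mathcal H$. The displayed vector is $\K'$ plus the switch, minus $B$ and $B'$. By symmetry, it is enough to write $\K'$ plus \emph{some} switch as a sum of blocks that includes disjoint blocks through the two positive edges.

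Take a $TD(k,q)$, say $\mathcal E$, and replace each vertex $a$ by the $q$ vertices $(a,h)$ with $h\in\F_q$. Fix a block $E_0\in\mathcal E$ with first two vertices $a$ and $b$, and another vertex $a'$ in the part of $a$. Set
\[
x=(a,0),\qquad x'=(a',0),\qquad y=(b,0),\qquad y'=(b,1).
\]
For $E\ne E_0$, put $\widehat E=E\times\{0\}$. Let $\widehat E_0$ be $E_0\times\{0\}$ with $y$ replaced by $y'$. On each set $E\times\F_q$, place a $TD(k,q)$ containing $\widehat E$. Together these designs decompose $\K'$.

Consider the $2q$ blocks $\widehat E$ for which $E$ contains $a$ or $a'$. They join $x'$ once to every vertex $(w,0)$ outside the first part. They join $x$ to the same vertices, except that $y'$ takes the place of $y$. Interchanging $x$ and $x'$ in these blocks therefore changes their sum by exactly $xy+x'y'-xy'-x'y$.

Let $E_1\in\mathcal E$ be the block through $a'$ and $b$. After the interchange, $\widehat E_1$ contains $xy$ and $\widehat E_0$ contains $x'y'$. These two blocks are disjoint, because $E_0\cap E_1=\{b\}$.
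\end{proof}

We now need a way to choose many tiles without collisions. Call a set of tiles \textbf{$D$-light} if no line contains more than $D$ of them. A \textbf{sweep} is a map
\[
z\longmapsto\beta+zv=\beta+(v_1z,v_2z)\qquad(z\in V),
\]
where $\beta$ is a tile and $0\ne v=(v_1,v_2)\in\F_q^2$. Define $v[\lambda]$ as for tiles. There is exactly one slope with $v[\lambda]=0$, so a sweep is a bijection from $V$ onto a line, which we call its \textbf{axis}. Two different sweeps agree for at most one $z$.

Suppose that $\varphi$ is a sweep, $\Lambda$ is a line, and $j$ is a slope different from those of $\Lambda$ and the axis of $\varphi$. Sending $z$ to the tile $\gamma\in\Lambda$ with $\gamma[j]=\varphi(z)[j]$ defines a sweep with axis $\Lambda$. We call it the \textbf{$j$-projection} of $\varphi$ to $\Lambda$.

A \textbf{task} is a nonempty set of at most $A$ sweeps. To perform it, we pick one $z\in V$ and \textbf{select} the value of each of its sweeps at $z$. Each task may also forbid up to $A$ values of $z$, and these may depend on earlier choices.

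\begin{lem}\label{choose}
Let $U$ be $D$-light, where $D\ge1$ and $A^9D\le t$. Take a list of tasks in which each line occurs as an axis in at most $AD$ tasks. Then the tasks can be performed so that
\begin{itemize}
\item all selected tiles are distinct and lie outside $U$, and
\item $U$ together with the selected tiles is $A^7D$-light.
\end{itemize}
\end{lem}
\begin{proof}
There are $(q+1)t\le At$ lines, so there are at most $A^2Dt$ tasks, and at most $A^3Dt$ tiles will be selected. Call a line \textbf{overloaded} once it contains at least $A^6D$ selected tiles. At any time, at most $t/A^3$ lines of each slope are overloaded.

We perform the tasks in turn, and never let a sweep select a tile on an overloaded line other than its own axis. A line then receives at most $A^2D$ tiles from sweeps that have it as axis, and at most $A^6D+A$ from other sweeps. So the set of used tiles, including $U$, stays $A^7D$-light.

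For the current task, we require the following.
\begin{itemize}
\item The value $z$ is not forbidden, and no two of the sweeps agree at $z$. This rules out at most $A+A^2\le t/A$ values.
\item No selected tile has been used already. This rules out at most $A\cdot A^7D\le t/A$ values.
\item No selected tile lies on an overloaded line other than the axis of its sweep. This rules out at most $Aq\cdot t/A^3\le t/A$ values.
\end{itemize}
Since $3t/A<t$, some value remains.
\end{proof}

We will usually check the hypothesis on axes by giving each task some \textbf{anchors} in $U$, so that each of its axes passes through one of its anchors. It then suffices that no tile anchors more than $A$ tasks.

We apply Lemma \ref{choose} eight times in all. Put
\[
D_s=A^{7s+1}\epsilon n.
\]
For $0\le s\le7$ we have $D_s\ge1$ and $A^9D_s\le A^{59}\epsilon n=n/A\le t$. Thus each application is permitted, and takes a $D_s$-light set to a $D_{s+1}$-light set. The next lemma provides the starting set.

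\begin{lem}\label{label}
Let $P\subseteq\K$ be a graph in which each vertex has at most $\epsilon n$ neighbors in each part. After permuting the vertices of $P$ within the parts, we may assume that
\begin{itemize}
\item the set $U_0$ of tiles under edges of $P$ is $D_0$-light, and
\item each extra vertex lies in at most $D_0$ template blocks of $G_\infty$ that contain an edge of $P$.
\end{itemize}
\end{lem}
\begin{proof}
Fix parts $X_i,X_j$. For a line $\Lambda$, take the edges between these parts that lie over tiles of $\Lambda$, and delete the vertices whose line is $\Lambda$. At most $M$ vertices are deleted. The line of any other vertex meets $\Lambda$ at most once, so the remaining graph $\Gamma$ has maximum degree at most $m+1\le M$.

Similarly, for an extra vertex $x$, take the edges between $X_i$ and $X_j$ in the template blocks of $G_\infty$ through $x$, and delete $x$. This graph $\Gamma$ is a matching. Over all choices, we have defined at most $k^2((q+1)t+ku)\le n$ graphs $\Gamma$.

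Permute the parts independently and uniformly at random, and let $s=\lceil12M\epsilon n\rceil\le n/2$. The probability that $P\cap\Gamma$ has a matching of size $s$ is at most
\[
\frac{(\epsilon n^2)^s}{s!}\left(\frac{M}{n-s}\right)^s\le\left(\frac{2eM\epsilon n}{s}\right)^s\le2^{-s}<\frac1n,
\]
where the last step uses $\epsilon n\ge\sqrt n$. So we can choose permutations for which no $P\cap\Gamma$ has such a matching.

By K\"onig's theorem, each $P\cap\Gamma$ then has at most $Ms$ edges. The deleted vertices meet at most $M\epsilon n$ more edges of $P$ between the two parts. Summing over pairs of parts gives at most $k^2(Ms+M\epsilon n)\le A\epsilon n=D_0$ edges, which proves both claims.
\end{proof}

For a balanced graph $P$, let $R(P)$ be the union of the template blocks that share an edge with $P$, together with all of $G_\infty$ if $u<k^c$. Then $P\subseteq R(P)$, and $\K-R(P)$ is a sum of template blocks. The \textbf{leftover}
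\[
L(P)=R(P)-P
\]
is a balanced graph. Every tile under an edge of $L(P)$ is also under an edge of $P$.

Our trades will use ordinary vertices only. We therefore prescribe some additional blocks, in order to move the leftover away from the extra vertices.

\begin{lem}\label{extra}
Let $P$ be balanced and satisfy the conclusions of Lemma \ref{label}. There is a simple graph $P'$, obtained by adding blocks to $P$, such that
\begin{itemize}
\item no edge of $L(P')$ has an extra end, and
\item the tiles under edges of $P'$ lie in a $D_2$-light set $U_2$.
\end{itemize}
\end{lem}
\begin{proof}
\emph{Edges with two extra ends.} For each such edge $xx'$ of $L(P)$, with $x\in X_i$ and $x'\in X_j$, form a task. It consists of a sweep $\varphi$ whose axis is the line of $x$, and the $l$-projections of $\varphi$ to the line of $x'$ for $l\in\{1,\ldots,k\}\setminus\{i,j\}$.

An extra vertex meets at most $kD_0$ of these edges, by Lemma \ref{label} if $u\ge k^c$ and trivially otherwise. So each line is an axis in at most $k^2D_0$ tasks. Apply Lemma \ref{choose} to $U_0$, and call the enlarged set $U_1$.

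For each task, take a template block through $x$ over $\varphi(z)$, and replace its vertex in $X_j$ by $x'$. Every edge of this block other than $xx'$ lies over a tile selected by this task. We may therefore add all these blocks to $P$ and obtain a simple graph $P_1$. Its leftover has no edge with two extra ends.

\emph{Edges with one extra end.} Since $L(P_1)$ is balanced, its edges at an extra vertex $x\in X_i$ split into stars, each with one ordinary leaf $w_j\in X_j$ for every $j\ne i$. For each star, let $\beta$ be the tile under one of its edges, and put
\[
\varphi_s(z)=\beta+z(s,0)\qquad(1\le s\le k-2).
\]
The axis of each $\varphi_s$ is the line of $x$. The task of the star consists of
\begin{itemize}
\item all sweeps $\beta+zv$ with $v\ne0$, and
\item the $l$-projection of $\varphi_s$ to the line of $w_j$, for all $s$ and all distinct $j,l\in\{1,\ldots,k\}\setminus\{i\}$.
\end{itemize}
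There are at most $q^2+k^3\le A$ sweeps. Use the tiles under the edges of the star as anchors. A tile lies under at most $k^2M^2$ edges, so Lemma \ref{choose} applies to $U_1$. Call the enlarged set $U_2$. Note that $z\ne0$ in each task, because $\beta\in U_1$.

Call an edge \textbf{clean} if it lies in a template block with no extra vertex. Given an ordinary vertex $w$ and a line $(l,a)$ belonging to another part, all but at most $k$ of the $m$ vertices with that line are joined to $w$ by clean edges.

For each star, choose template blocks $B_s$ through $x$ over $\varphi_s(z)$, for $s=1,\ldots,k-2$ in turn. We require every edge of $\K$ from $B_s-x$ to a leaf, or to an earlier $B_{s'}-x$, to be clean. There are $m$ candidates for $B_s$, pairwise disjoint apart from $x$. At most $k^2\cdot k\cdot k<m$ of them are ruled out, so the choice is possible.

Form a $(k-1)\times(k-1)$ array whose rows are the set of leaves and the sets $B_s-x$, and whose columns are the parts other than $X_i$. Its entries are distinct, since the tiles $\varphi_s(z)$ are distinct and lie outside $U_1$. Split the array into its $k-1$ cyclic diagonals, and add $x$ to each. This gives $k-1$ edge-disjoint blocks, which cover the star and all edges of the $B_s$ at $x$. Their other edges are clean.

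Every edge of these blocks outside the star lies over a tile selected by this task. Indeed, an edge with no leaf as an end lies over some $\beta+zv$ with $v\neq 0$, and an edge from a leaf to some $B_s-x$ lies over the value of a projection. So we may add all these blocks to $P_1$, obtaining a simple graph $P'$.

The template blocks in $R(P')-R(P_1)$ are the $B_s$ and blocks containing clean edges. Hence $L(P')$ has no edge at an extra vertex.
\end{proof}

The next lemma is the heart of the argument: a sparse balanced graph on ordinary vertices can be covered by borrowing one block from each of some unused tiles.

\begin{lem}\label{absorb}
Let $L$ be a balanced graph on ordinary vertices whose edges lie over a $D_2$-light set $U_2$. Then there is a set $\mathcal N$ of plain blocks, lying over distinct tiles outside $U_2$, such that $L+\sum_{B\in\mathcal N}B$ is a sum of blocks.
\end{lem}
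\begin{proof}
Throughout, $U$ denotes $U_2$ together with all tiles selected so far.

\emph{Step 1: matching the degrees.} Let $\deg(x)$ be the number of neighbors of $x$ in $L$ in any one other part. The sum of $\deg(x)$ over a part is the number of edges of $L$ between that part and any other, so it is the same for every part. We can therefore list tuples $(x_1,\ldots,x_k)\in X_1\times\cdots\times X_k$ so that each vertex $x$ occurs in exactly $\deg(x)$ of them.

Assign to each tuple its own edge of $L$, and let $\beta$ be the tile under that edge. Give the tuple the task
\[
\{\,z\mapsto\beta+z(-ij,\ i+j):\ 1\le i<j\le k\,\},
\]
with anchor $\beta$. These $\binom k2$ sweeps are distinct. Forbid the values of $z$ for which $\beta[i]+i^2z=\bar x_i$ for some $i$, and apply Lemma \ref{choose}. Choose ordinary vertices $y_i\in X_i$ with $\bar y_i=\beta[i]+i^2z$, and let $Y$ be the block that they form. The edge $y_iy_j$ lies over the tile selected for the pair $i,j$, and $\bar y_i\ne\bar x_i$.

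Next, for each tuple and each $i$, form a task from a sweep $\varphi$ whose axis is the line of $y_i$, together with its $j$-projections to the line of $x_i$ for $j\in\{1,\ldots,k\}\setminus\{i\}$. These $k$ sweeps are distinct. Indeed, the two lines are disjoint, and a tile agreeing with $\varphi(z)$ at two slopes must equal $\varphi(z)$.

As anchors, use the tile under an edge of $Y$ at $y_i$ and the tile under an edge of $L$ at $x_i$. We take different edges of $L$ for different occurrences of $x_i$, so no tile anchors more than $2k^2M^2\le A$ tasks. Apply Lemma \ref{choose} again. Let $B_i$ be a plain block over $\varphi(z)$ containing $y_i$, and let $C_i$ be $B_i$ with $y_i$ replaced by $x_i$. Put
\begin{equation}\label{Z}
Z=L+\sum_{\text{tuples}}\Big(\sum_{i=1}^k(B_i-C_i)-Y\Big).
\end{equation}

The positive edges of $Z$ are those of $L$ and those of each $B_i$ at $y_i$. The negative edges are those of each $Y$ and those of each $C_i$ at $x_i$. All nonzero coefficients are $\pm1$. Moreover,
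\begin{equation}\label{own}
\begin{gathered}
\text{the tile under a negative edge of $Z$ lies outside $U_2$,}\\
\text{and is under no other edge of $Z$.}
\end{gathered}
\end{equation}

Between any two parts, every vertex has signed degree zero in $Z$. For $i<j$, direct the positive edges from $X_i$ to $X_j$ and the negative edges from $X_j$ to $X_i$. Then $Z$ splits into directed cycles, each lying between two parts and having length at least four.

\emph{Step 2: cutting cycles into switches.} Consider one such cycle $c_0c_1\cdots c_{2\ell-1}$ between $X_i$ and $X_j$, with indices taken modulo $2\ell$. By \eqref{own}, consecutive edges lie over different tiles, so
\begin{equation}\label{differ}
\bar c_{h-1}\ne\bar c_{h+1}\quad\text{for all }h.
\end{equation}

Introduce formal \textbf{new} vertices $d_0,\ldots,d_{2\ell-1}$. We will place $d_h$ at an ordinary vertex in whichever of $X_i,X_j$ does not contain $c_h$. Define \textbf{faces} to be the following directed $4$-cycles:
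\begin{align*}
\text{outer faces:}&\quad(c_h,\ c_{h+1},\ d_{h+1},\ d_h)&&(0\le h<2\ell),\\
\text{inner faces:}&\quad(d_h,\ d_{h+1},\ d_{2\ell-2-h},\ d_{2\ell-1-h})&&(0\le h\le\ell-2).
\end{align*}
The outer faces form a ring, and the inner faces fill it in with a ladder. The \textbf{rungs} of the ladder are the edges $d_hd_{2\ell-1-h}$ for $0\le h<\ell$.

Two distinct faces share at most one vertex from each part. Each edge of the original cycle lies in one face, and every other edge lies in two faces, which traverse it in opposite directions. Give an edge of a face the sign $+$ if it is traversed from $X_i$ to $X_j$, and $-$ otherwise. However the new vertices are placed, the faces of all the cycles then sum to $Z$.

\emph{Step 3: placing the new vertices.} Let $I$ be a set of placed vertices of a face, containing some $x\in X_i$ and some $y\in X_j$. Let $W(I)$ be the span of the differences $\bar w-\bar w'$, where $w,w'\in I$ lie in the same part. Put
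\[
\Sigma(I)=\{\gamma:\ \gamma[i]\in\bar x+W(I),\ \ \gamma[j]\in\bar y+W(I)\}.
\]
This is the coset of $W(I)^2$ that contains the tile under $xy$. Suppose that we add a vertex $d$ with $\bar d=z$, and that $w\in I$ lies in the same part as $d$. Then
\begin{equation}\label{grow}
\Sigma(I\cup\{d\})=\Sigma(I)\cup\{\gamma+(z-\bar w)v:\ \gamma\in\Sigma(I),\ 0\ne v\in\F_q^2\}.
\end{equation}
Each expression $\gamma+(z-\bar w)v$ is a sweep whose axis passes through $\gamma$.

We place the new vertices of all the cycles in four rounds. With $0\le h<\ell$, these rounds treat
\begin{enumerate}
\item the $d_h$ with $h$ even,
\item the $d_{2\ell-1-h}$ with $h$ even,
\item the $d_h$ with $h$ odd, and
\item the $d_{2\ell-1-h}$ with $h$ odd.
\end{enumerate}
No face receives two vertices in one round.

The task of a vertex $d$ determines $z=\bar d$, and we then place $d$ at any ordinary vertex of the correct part with this value. For each face through $d$ whose already placed vertices $I$ meet both parts, the task contains the sweeps in \eqref{grow}, with the tiles of $\Sigma(I)$ as anchors. In round (2), it also contains the sweep giving the tile under the rung $d_hd$, with the tile under $c_hd_h$ as anchor. There are at most $4q^4+1\le A$ sweeps.

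By induction, $\Sigma(I)\subseteq U$ whenever the placed vertices $I$ of a face meet both parts. More precisely:
\begin{equation}\label{origin}
\begin{gathered}
\text{each tile of $\Sigma(I)$ either lies under an edge of $Z$ in that face,}\\
\text{or was selected by the task of a new vertex of that face.}
\end{gathered}
\end{equation}
In particular, the anchors belong to $U$. A tile under edges of $Z$ anchors at most two tasks per edge, and so at most $2k^2M^2$ tasks in all. A tile selected for $d$ anchors only tasks of new vertices that share a face with $d$, and there are at most six of these. Thus Lemma \ref{choose} applies in each round.

We use the forbidden values to keep nearby vertices in general position. For a new vertex $d$, let $N(d)$ be the set of vertices of the faces through $d$. It consists of three consecutive vertices of the original cycle and at most six new vertices. Each new vertex belongs to at most six sets $N(d)$. When placing a new vertex, forbid, for each such set, the linear span of the vectors $\bar w$ of its previously placed members. This forbids at most $6q^8\le A$ values.

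After the four rounds, every $N(d)$ has the following property:
\begin{equation}\label{general}
\begin{gathered}
\text{if }\sum_{w\in N(d)}\kappa_w\bar w=0\text{ and the $\kappa_w\in\F_q$ sum to zero on each part,}\\
\text{then all the $\kappa_w$ are zero.}
\end{gathered}
\end{equation}
To see this, note that the last-placed new vertex with a nonzero coefficient would have taken a forbidden value. So the relation involves only some $c_{h-1},c_h,c_{h+1}$. The sum conditions make it a multiple of $\bar c_{h-1}-\bar c_{h+1}$, and \eqref{differ} shows that it is trivial.

\emph{Step 4: performing the trades.} Let $F$ be a face, with positive edges $xy$ and $x'y'$, where $x,x'\in X_i$. By \eqref{general}, the vectors $\bar x'-\bar x$ and $\bar y'-\bar y$ are linearly independent. Hence $\Sigma(F)$ has $q^4$ tiles, and meets $q^2$ lines of each slope.

For each of these lines with slope in $\{1,\ldots,k\}$, choose one ordinary vertex having that line, taking $x,x',y,y'$ for their own lines. The chosen vertices form one plain block over each tile of $\Sigma(F)$, and these blocks form a $TD(k,q^2)$.

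The tiles under $xy$ and $x'y'$ differ by $(\bar x'-\bar x)v+(\bar y'-\bar y)v'$ for a basis $v,v'$ of $\F_q^2$. By independence, they differ at every slope. So the blocks through $xy$ and $x'y'$ are disjoint. Let $\mathcal N(F)$ be the set of the other $q^4-2$ blocks. By Lemma \ref{trade}, the switch $F$ plus the blocks of $\mathcal N(F)$ is a sum of blocks.

Let $\mathcal N$ consist of all the blocks $B_i$ from Step 1 and the blocks of all the sets $\mathcal N(F)$. By \eqref{Z},
\[
L+\sum_{B\in\mathcal N}B=\sum_{\text{tuples}}\Big(Y+\sum_iC_i\Big)+\sum_F\Big(F+\sum_{B\in\mathcal N(F)}B\Big),
\]
which is a sum of blocks.

It remains to check that the blocks of $\mathcal N$ lie over distinct tiles outside $U_2$. By \eqref{origin}, a tile used by $\mathcal N(F)$ is either under a negative edge of $Z$ in $F$, or was selected for a new vertex of $F$. Tiles of the first kind, and the tiles of the $B_i$, are distinct and lie outside $U_2$ by Step 1. They also differ from all tiles selected in Step 3.

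So a repetition could only be a tile $\gamma$, selected for some new vertex $d$, that is used by two different faces $F,F'$ through $d$. Since $\gamma\in\Sigma(F)$, we can write $\gamma[i]=\sum_{w\in F}\kappa_w\bar w$, where the coefficients sum to $1$ on $X_i$ and to $0$ on $X_j$. There is a similar expression on $F'$. By \eqref{general}, the two expressions have the same coefficients, so they are supported on $F\cap F'$.

This intersection has at most one vertex in each part. Hence $\gamma[i]=\bar x$ for a common vertex $x\in X_i$, and likewise $\gamma[j]=\bar y$ for a common vertex $y\in X_j$. Thus $\gamma$ lies under a common edge of $F$ and $F'$. That edge is positive in one of the two faces, which therefore does not use $\gamma$. This contradiction finishes the proof.
\end{proof}

We can now assemble the pieces.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $k\ge3$ and $n\ge k^C$. Let $P\subseteq\K$ be a balanced graph in which each vertex has at most $k^{-C}n$ neighbors in each part. Then $\K-P$ decomposes into blocks.
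\end{thm}
\begin{proof}
Take $C=480(c+2)$. Since $M\le k^{c+2}$, we have $k^C\ge M^{480}=\epsilon^{-2}$. So $n\ge\epsilon^{-2}$ and $k^{-C}\le\epsilon$, and the lemmas apply.

Relabel $P$ by Lemma \ref{label}, and extend it to $P'$ by Lemma \ref{extra}. Apply Lemma \ref{absorb} to $L(P')$ to obtain $\mathcal N$. The blocks of $\mathcal N$ lie over distinct tiles, and none of these tiles is under an edge of $R(P')$. By Lemma \ref{template}, we can change the template over those tiles so that it contains $\mathcal N$. Now
\[
\K-P=(P'-P)+\Big(L(P')+\sum_{B\in\mathcal N}B\Big)+\Big(\K-R(P')-\sum_{B\in\mathcal N}B\Big),
\]
and each of the three terms is a sum of blocks.
\end{proof}

In the first three corollaries, $r\ge1$ and $k=r+2$.

\begin{cor}\label{complete}
Every nonempty $k^{-C}$-dense system of $r$ mutually orthogonal partial latin squares can be completed to $r$ mutually orthogonal latin squares of the same order.
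\end{cor}

\begin{cor}\label{embed}
Any $r$ mutually orthogonal partial latin squares of order $n$, not necessarily filled on the same cells, embed in $r$ mutually orthogonal latin squares of every order $N\ge k^Cn$.
\end{cor}

\begin{cor}\label{holes}
Let $n\ge k^C$, and let $H_1,\ldots,H_s$ be disjoint subsets of $\{1,\ldots,n\}$, each of size at most $k^{-C}n$. Then there are $r$ mutually orthogonal incomplete latin squares of order $n$ with holes $H_1,\ldots,H_s$.
\end{cor}

\begin{cor}\label{net}
Let $k\ge3$. A partial plane with $v\ge1$ points and at most $k$ lines embeds, preserving incidence and non-incidence, in a net of degree $k$ and of any order $N\ge k^Cv$.
\end{cor}

\begin{proof}
For Corollary \ref{complete}, the existence of a filled cell forces $k^{-C}n\ge1$. The union of the prescribed blocks is balanced, so Theorem \ref{main} applies.

For Corollary \ref{embed}, regard each of the $n^2$ cells as a partly specified $k$-tuple. Two cells agree in at most one coordinate, and each value occurs at most $n$ times in each coordinate. We fill the missing entries one at a time from a supply of $kn$ new symbols, keeping both properties. The first property rules out at most $(k-1)(n-1)$ symbols, and the second at most $n$, so a symbol is always available. Viewed in order $N\ge k^Cn\ge(k+1)n$, the resulting system is $k^{-C}$-dense. Now use Corollary \ref{complete}.

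For Corollary \ref{holes}, apply Theorem \ref{main} with $P$ the disjoint union of the complete $k$-partite graphs on the holes.

For Corollary \ref{net}, recall that a net of degree $k$ and order $N$ is the dual of a $TD(k,N)$: its points are the blocks, and its lines are the vertices. Represent the given lines by vertices in different parts. Represent each given point by a block that contains the vertices of its lines and, in every remaining part, a fresh vertex used for nothing else. Two points lie on at most one common line, so these $v$ blocks are edge-disjoint. Theorem \ref{main} extends them to a $TD(k,N)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CH} A. Chetwynd and R. H\"aggkvist, Completing partial $n\times n$ Latin squares where each row, column and symbol is used at most $cn$ times, report, University of Stockholm.
\end{thebibliography}

\end{document}
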